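\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\deq}{\stackrel{d}{=}}
\newcommand{\mean}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cone}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Work decomposition with simultaneous arrivals]{A short proof of the work decomposition for queues with simultaneous arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $K$ parallel queues fed by one Poisson stream, in which every
arrival brings an ordered vector of service times. Badila, Boxma, Resing and
Winands showed that the stationary workload vector is a sum of $K$ independent
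vectors, each with a queueing interpretation, and they determined its
Laplace-Stieltjes transform. We deduce both results from one telescoping sum
over a busy cycle of the smallest queue. One test function gives the
decomposition, and another gives the transform.

The proof involves no unknown boundary functions, and it needs neither
Rouch\'e's theorem nor stochastic calculus. The decomposition is obtained
without any transforms.
\end{abstract}

\maketitle

\section{Introduction}

The stationary workload of the $M/G/1$ queue is described by the
Pollaczek-Khinchine formula, and by duality so is the survival probability in
the Cram\'er-Lundberg risk model; see Asmussen and Albrecher \cite{AA}. When
several queues, or several insurance lines, share one arrival stream, formulas
of comparable simplicity are rare.

Badila, Boxma, Resing and Winands \cite{BBRW} found one for $K$ queues whose
service times are ordered, queue $1$ always receiving the most work and queue
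$K$ the least. Their main result is a work decomposition. For two queues it
states that
\[
(V^{(1)},V^{(2)})\deq(\tilde V^{(1)},\tilde V^{(2)})+(Y^{(1)},0),
\]
with independent terms. The first term is the workload in a \emph{modified}
system, where the work left in queue $1$ is thrown away whenever a busy period
of queue $2$ ends. The second is the workload in a \emph{virtual} $M/G/1$
queue, whose service times are distributed as the amounts thrown away. For $K$
queues there are $K$ terms. The proof in \cite{BBRW} first computes the
Laplace-Stieltjes transform (LST) of the workload and then recognizes its
factors.

Related results appear in the literature on fluid networks and on reinsurance.
Kella \cite{Kella} used martingales to study parallel and tandem fluid queues.
D\c{e}bicki, Dieker and Rolski \cite{DDR} obtained product formulas for ordered
L\'evy processes by splitting paths at their maxima. Avram, Palmowski and
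Pistorius \cite{APP} solved the ruin problem for two companies that share each
claim in fixed proportions. After \cite{BBRW}, Badila, Boxma and Resing
\cite{BBR} treated two insurance lines with renewal arrivals and rational
transforms, and Kella and Boxma \cite{KB} extended the transform and the
decomposition to L\'evy input, thereby giving a second proof.

Section \ref{sec model} describes the model and its dual risk process. In
Section \ref{sec cycle} we prove an identity for one busy cycle, and use it to
split off the smallest queue; this settles the case $K=2$. Section \ref{sec K}
repeats that step to obtain the result for all $K$. We compare the argument
with earlier ones in Section \ref{sec other}, and conclude in Section
\ref{sec concl}.

The contribution of this note is the proof. The theorems, and the modified and
virtual systems, are due to the authors of \cite{BBRW}. The identity we use
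(Lemma \ref{lem cycle}) is a vector version of the one behind the Wiener-Hopf
factorization in Feller \cite[Section XII.3]{Feller}. Our observation is that,
with a suitable test function, it says precisely that the claimed sum solves
Lindley's equation. No result of \cite{BBRW} is used.

\section{The model and its dual}\label{sec model}

Customers arrive according to a Poisson process with rate $\lambda$. Customer
$n$ brings work $B_n^{(i)}$ to queue $i$, $i=1,\dots,K$, and $A_n$ is the time
until the next arrival. The vectors $B_n=(B_n^{(1)},\dots,B_n^{(K)})$ are
i.i.d.\ and independent of the arrival process. We write $A$ and $B$ for
generic copies, and $\rho_i:=\lambda\mean B^{(i)}$. The assumptions are those
of \cite{BBRW}.

\heading{Assumption 1.} Every server works at unit speed, and $\rho_i<1$ for
all $i$.

\heading{Assumption 2.} With probability one, $B$ lies in the cone
\[
\cone:=\{x\in\mathbb R^K:\ x^{(1)}\geq\dots\geq x^{(K)}\geq0\}.
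\]

Other speeds reduce to unit speeds by a change of the unit of work in each
queue. Ties and zero service times are allowed, and so is $K=1$.

Let $\one:=(1,\dots,1)$. Maxima, positive parts and inequalities of vectors are
taken coordinatewise. In a sum of generic variables, such as $V+B-A\one$, the
terms are always independent. The workload found by customer $n+1$ is
$V_n=(V_{n-1}+B_n-A_n\one)^+$, and the \emph{walk} of the system is
\[
X_0:=0,\qquad X_n:=\sum_{k=1}^n(B_k-A_k\one).
\]
We recall the classical argument of Lindley \cite{Lindley} and Loynes
\cite{Loynes}.

\begin{lemma}\label{lem Lindley}
For any $V_0\geq0$ independent of the walk, $V_n$ converges in distribution to
the finite vector $M:=\max_{n\geq0}X_n$. The law of $M$ is the only solution of
\begin{equation}\label{Lindley}
V\deq(V+B-A\one)^+.
\end{equation}
\end{lemma}

\begin{proof}
Iterate the recursion, and then reverse the order of the first $n$ steps:
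\[
V_n=\max(V_0+X_n,X_n-X_1,\dots,X_n-X_n)\deq\max(V_0+X_n,X_{n-1},\dots,X_0).
\]
Every coordinate of $X_n$ tends to $-\infty$ a.s., so $M$ is finite and the
right-hand side tends to $M$. Passing to the limit in the recursion shows that
the law of $M$ solves (\ref{Lindley}). If $V_0$ is any solution, then
$V_n\deq V_0$ for all $n$, and hence $V_0\deq M$.
\end{proof}

From now on $V$ denotes this steady-state workload, and
$\psi(s):=\mean e^{-s\cdot V}$. By PASTA, all the steady-state laws in this
note are the same at arrival epochs as at arbitrary epochs.

\begin{remark}\label{rem dual}
In the dual risk model, $B_n$ is a vector of claims, $A_n$ is the time since
the previous claim, and premiums come in at unit rate. With initial capital
$u\geq0$, the reserve just after the $n$th claim is $u-X_n$. All $K$ lines
therefore survive with probability $\prb(M\leq u)=\prb(V\leq u)$, and the
Laplace transform of this function of $u$ is $\psi(s)/(s_1\cdots s_K)$.
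\end{remark}

\section{The analysis of one busy cycle}\label{sec cycle}

Start the system empty. The number of customers in the first busy period of
queue $K$ is
\[
N:=\min\{n\geq1:\ X_n^{(K)}\leq0\},
\]
which is finite a.s. (A customer who finds queue $K$ empty and brings no work
to it forms a busy period of length zero.) By Assumption 2 the last coordinate
of $X_n$ is the smallest, and the others are ordered as well, so
\begin{equation}\label{incone}
X_n\in\cone\qquad\text{for }0\leq n<N.
\end{equation}

\heading{The virtual system.}
At the end of the busy period, the queues hold the \emph{extra work}
\[
U:=\sum_{n=1}^N\bigl(B_n-B_n^{(K)}\one\bigr)\in\cone .
\]
Queue $K$ then stays idle for a time $I:=-X_N^{(K)}$, and
\begin{equation}\label{exit}
X_N=U-I\one\deq U-A\one .
\end{equation}
For the last step, condition on $B_1,\dots,B_n$, on $A_1,\dots,A_{n-1}$ and on
$N=n$. This fixes $U$, and all it says about $A_n$ is that
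$A_n\geq w:=X_{n-1}^{(K)}+B_n^{(K)}$, where $w\geq0$. So $I=A_n-w$ is
exponential with rate $\lambda$, independently of $U$.

Since $X^{(K)}_{N\wedge m}\geq-I$, Wald's identity gives
$(1-\rho_K)\mean(N\wedge m)\leq1$ for all $m$, so $\mean N<\infty$. Applied to
(\ref{exit}), it then gives $1-\lambda\mean U^{(i)}=(1-\rho_i)\mean N$. Because
$U^{(K)}=0$, we find
\begin{equation}\label{loads}
\mean N=\frac1{1-\rho_K},\qquad
1-\lambda\mean U^{(i)}=\frac{1-\rho_i}{1-\rho_K}>0 .
\end{equation}

The \emph{virtual system} has arrival rate $\lambda$ and service vectors
distributed as $U$. By (\ref{loads}) it is stable, and its steady-state
workload $Y$ satisfies
\begin{equation}\label{virtual}
Y\deq(Y+U-A\one)^+ .
\end{equation}
Its last queue receives no work, so $Y^{(K)}=0$. Its other $K-1$ queues again
satisfy Assumptions 1 and 2.

\heading{The modified system.}
Now discard the extra work at the end of each busy period of queue $K$. At
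arrival epochs this gives the Markov chain on $\cone$ defined by
\begin{equation}\label{modified}
\tilde V_n=\begin{cases}
\tilde V_{n-1}+B_n-A_n\one,&\text{if }A_n<\tilde V_{n-1}^{(K)}+B_n^{(K)},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Queue $K$ itself is not affected. The chain reaches $0$ from every state.
Started at $0$, it runs through $X_0,\dots,X_{N-1}$ and returns to $0$ at time
$N$, where $\mean N<\infty$ and $\prb(N=1)>0$. Its stationary and limiting law
is therefore the usual average over a cycle (Asmussen \cite[Chapter VI]{APQ}):
\begin{equation}\label{average}
\mean f(\tilde V)=(1-\rho_K)\,\mean\sum_{n=0}^{N-1}f(X_n).
\end{equation}
The following identity links the original, modified and virtual systems.

\begin{lemma}\label{lem cycle}
Let $f:\mathbb R^K\to\mathbb C$ be measurable and bounded on $\cone$, and let
$f(U-A\one)$ be integrable. Then
\begin{equation}\label{key}
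\mean f(\tilde V+B-A\one)-\mean f(\tilde V)
=(1-\rho_K)\bigl[\mean f(U-A\one)-f(0)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{incone})--(\ref{loads}), $\sum_{n=0}^N|f(X_n)|$ is integrable. The
step $X_{n+1}-X_n$ is distributed as $B-A\one$ and is independent of
$(X_0,\dots,X_n)$, which determines the event $\{n<N\}$. So by (\ref{average})
the left-hand side of (\ref{key}) is
\[
(1-\rho_K)\,\mean\sum_{n=0}^{N-1}\bigl[f(X_{n+1})-f(X_n)\bigr]
=(1-\rho_K)\bigl[\mean f(X_N)-f(0)\bigr].
\]
Now use (\ref{exit}).
\end{proof}

\heading{The decomposition.}
Our first test function gives the main result. For $K=2$ it is Theorem 1 of
\cite{BBRW}.

\begin{theorem}[Work decomposition]\label{thm one}
Let $\tilde V$ and $Y$ be independent steady-state workloads of the modified
and the virtual system. Then
\[
V\deq\tilde V+Y .
\]
\end{theorem}

\begin{proof}
Let $g$ be bounded and measurable, and take $f(x):=\mean g\bigl((Y+x)^+\bigr)$
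in (\ref{key}). The right-hand side is zero by (\ref{virtual}). Since
$Y+\tilde V\geq0$, what remains is
\[
\mean g\bigl((Y+\tilde V+B-A\one)^+\bigr)=\mean g(Y+\tilde V).
\]
Thus $Y+\tilde V$ solves (\ref{Lindley}), which has only one solution.
\end{proof}

\heading{The transform and the zero of the kernel.}
Our second test function is an exponential. Put $\sigma_j:=s_1+\dots+s_j$, with
$\sigma_0:=0$, and
\[
D_K:=\{s\in\mathbb C^K:\ \re\sigma_j\geq0\text{ for }j=1,\dots,K\}.
\]
With $x^{(K+1)}:=0$ we have $s\cdot x=\sum_j\sigma_j(x^{(j)}-x^{(j+1)})$, so
$|e^{-s\cdot x}|\leq1$ for $s\in D_K$ and $x\in\cone$. Writing
$s':=(s_1,\dots,s_{K-1})$, we may thus define on $D_K$
\[
\phi(s):=\mean e^{-s\cdot B},\qquad
\tilde\psi(s):=\mean e^{-s\cdot\tilde V},\qquad
U^*(s'):=\mean e^{-s\cdot U},
\]
and the kernel $\kappa(s):=\sigma_K-\lambda(1-\phi(s))$.

For $s\in D_K$ with $\re\sigma_K<\lambda$, take $f(x):=e^{-s\cdot x}$ in
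(\ref{key}). As $\mean e^{\sigma_KA}=\lambda/(\lambda-\sigma_K)$,
multiplication by $\lambda-\sigma_K$ yields
\begin{equation}\label{factor}
\kappa(s)\,\tilde\psi(s)=(1-\rho_K)\bigl[\sigma_K-\lambda(1-U^*(s'))\bigr].
\end{equation}
Both sides are analytic in $s_K$ on the half-plane $\re\sigma_K>0$, so
(\ref{factor}) holds on all of $D_K$.

The term in square brackets equals $s_K-S_K$, where
\begin{equation}\label{root}
S_K=S_K(s'):=\lambda(1-U^*(s'))-\sigma_{K-1}.
\end{equation}
Hence every zero of $\kappa$ in $D_K$ has $s_K=S_K$. Conversely, $(s',S_K)$
lies in $D_K$, because $|U^*|\leq1$. For real $s'$ we have
$\tilde\psi(s',S_K)>0$, so (\ref{factor}) forces $\kappa(s',S_K)=0$. The
function $s'\mapsto\kappa(s',S_K(s'))$ is continuous on $D_{K-1}$ and analytic
in its interior, since $e^{-(s',S_K(s'))\cdot B}$ has these properties and is
bounded by $1$. It vanishes at the real points, and therefore everywhere. We
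summarize:

\begin{proposition}\label{prop factor}
The LST of the modified workload satisfies \textup{(\ref{factor})} on $D_K$.
For each $s'\in D_{K-1}$, the equation $\kappa(s',s_K)=0$ has exactly one
solution with $\re\sigma_K\geq0$, and it is given by \textup{(\ref{root})}.
\end{proposition}

For $K=1$ we have $U=0$ and $\tilde V\deq V$, and (\ref{factor}) is the
Pollaczek-Khinchine formula.

\section{The decomposition into $K$ terms}\label{sec K}

We now apply Theorem \ref{thm one} to the virtual system, then to the virtual
system of that system, and so on. It remains to describe these systems in terms
of the original one.

For $j=1,\dots,K$, the first $j$ queues form a model of the kind studied in
Section~\ref{sec cycle}. Let $N_j:=\min\{n\geq1:X_n^{(j)}\leq0\}$, and let
$U_j\in\mathbb R^{j-1}$ be the extra work in queues $1,\dots,j-1$ at the end of
a busy period of queue $j$:
\begin{equation}\label{Uj}
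U_j^{(i)}=X_{N_j}^{(i)}-X_{N_j}^{(j)},\qquad i<j .
\end{equation}
Denote its LST by $U_j^*(s_1,\dots,s_{j-1})$, with $U_1^*=1$. It is convenient
to put $U_{K+1}:=B$, $U_{K+1}^*:=\phi$ and $\rho_{K+1}:=0$.

Let \emph{system $j$} consist of $j$ queues with arrival rate $\lambda$ and
service vectors distributed as $U_{j+1}$. System $K$ is the original system.
Each system $j$ satisfies Assumptions 1 and 2, because $U_{j+1}$ is ordered and
\begin{equation}\label{loadsj}
1-\lambda\mean U_{j+1}^{(i)}=\frac{1-\rho_i}{1-\rho_{j+1}},\qquad i\leq j .
\end{equation}
For $j<K$ this is (\ref{loads}) for the first $j+1$ queues.

\begin{lemma}\label{lem nest}
For $j=2,\dots,K$, the virtual system of system $j$, without its empty last
queue, is system $j-1$.
\end{lemma}

\begin{proof}
We must show that the extra work in system $j$ is distributed as $U_j$. For
$j=K$ this is the definition. For $j<K$, let $T_0:=0$ and
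\[
T_{m+1}:=\min\{n>T_m:\ X_n^{(j+1)}\leq X_{T_m}^{(j+1)}\}.
\]
The steps of $(X_{T_m})_{m\geq0}$ are i.i.d.\ copies of $X_{N_{j+1}}$. By
(\ref{exit}) for the first $j+1$ queues, the first $j$ coordinates of
$(X_{T_m})_{m\geq0}$ can thus serve as the walk of system $j$. If
$T_m<n<T_{m+1}$, then by Assumption 2
\[
X_n^{(j)}-X_{T_m}^{(j)}\geq X_n^{(j+1)}-X_{T_m}^{(j+1)}>0 .
\]
But $X^{(j)}_{N_j}$ is not larger than any earlier value of $X^{(j)}$, so $N_j$
is one of $T_1,T_2,\dots$. After time $0$, the walks $(X_n)$ and $(X_{T_m})$
therefore first visit $\{x^{(j)}\leq0\}$ at the same point $X_{N_j}$. For both
walks, the extra work is read off from this point by (\ref{Uj}).
\end{proof}

\begin{theorem}\label{thm K}
Let $W_1,\dots,W_K$ be independent, where $W_j$ is the steady-state modified
workload of system $j$, completed with $K-j$ zeros. Then
\[
V\deq W_K+W_{K-1}+\dots+W_1 .
\]
The first coordinate of $W_1$ is the workload in an ordinary $M/G/1$ queue with
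service times distributed as $U_2$. For $s\in D_K$,
\begin{equation}\label{Wj}
\mean e^{-s\cdot W_j}=\frac{1-\rho_j}{1-\rho_{j+1}}\cdot
\frac{\sigma_j-\lambda\bigl(1-U_j^*(s_1,\dots,s_{j-1})\bigr)}
     {\sigma_j-\lambda\bigl(1-U_{j+1}^*(s_1,\dots,s_j)\bigr)} .
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm one} to systems $K,K-1,\dots,2$ in turn, using Lemma
\ref{lem nest}. System $1$ has a single queue, so it coincides with its
modification. Formula (\ref{Wj}) is (\ref{factor}) for system $j$, by Lemma
\ref{lem nest} and (\ref{loadsj}).
\end{proof}

\begin{corollary}\label{cor LST}
For $s\in D_K$, the LST of the joint workload is
\begin{equation}\label{LST}
\psi(s)=\frac{(1-\rho_1)s_1}{s_1+\dots+s_K-\lambda(1-\phi(s))}
\prod_{j=2}^K\frac{S_j-s_j}{S_j},
\end{equation}
where $S_j:=\lambda(1-U_j^*(s_1,\dots,s_{j-1}))-\sigma_{j-1}$ is the only
solution $z$ of
\[
\lambda\phi(s_1,\dots,s_{j-1},z,0,\dots,0)=\lambda-\sigma_{j-1}-z,
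\qquad\re(\sigma_{j-1}+z)\geq0 .
\]
\end{corollary}

\begin{proof}
Multiply (\ref{Wj}) over $j$. The constants telescope to $1-\rho_1$. The
numerators are $s_1,s_2-S_2,\dots,s_K-S_K$, and the denominators are
$-S_2,\dots,-S_K,\kappa(s)$. The description of $S_j$ as a root is Proposition
\ref{prop factor} for the first $j$ queues.
\end{proof}

Where a denominator vanishes, (\ref{Wj}) and (\ref{LST}) are to be read with
the denominators cleared. This does not occur for positive real
$s_1,\dots,s_K$, by (\ref{loadsj}) and the inequality $1-e^{-x}\leq x$. By
Remark \ref{rem dual}, (\ref{LST}) also gives the transform of the joint
survival probability.

\begin{remark}
In the numbering of the arXiv version of \cite{BBRW}, Theorem \ref{thm K}
contains Theorem 2 and Corollary 1 of that paper, whose $j$th term is our
$W_{K-j+1}$. (In the recursion printed in that corollary, $-B^{(K-j+1)}$ should
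be read as $+U^{(K-j+1),j-1}$, as in the case $K=3$ preceding it.) Corollary
\ref{cor LST} contains its Propositions 1 and 2. There the root is placed in
the open half-plane $\re(\sigma_{j-1}+z)>0$. It lies there whenever
$\re s_i>0$ for $i<j$ and $\prb(B^{(1)}>B^{(j)})>0$, since then $|U_j^*|<1$.
The closed half-plane also covers identical queues.
\end{remark}

\section{Relation with other proofs}\label{sec other}

\noindent\textbf{The kernel method.}
The proof in \cite{BBRW} starts from a functional equation for $\psi$ with
$K-1$ unknown boundary functions, and eliminates them using zeros supplied by
Rouch\'e's theorem. A branching argument links these zeros to the extra work.
A second functional equation is solved for the modified system, and the
decomposition follows by comparing the resulting formulas. Lemma
\ref{lem cycle} takes the place of all these steps. The existence, uniqueness
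and meaning of the zeros become consequences of (\ref{factor}), and play no
part in the decomposition. Lemma \ref{lem nest} is the work conservation lemma
of \cite{BBRW}, which is illustrated there with sample paths and proved, for
$K=3$, from the uniqueness of the zero.

\heading{The martingale method.}
Kella and Boxma \cite{KB} also solve for boundary functions. They take their
equation from the martingale analysis in \cite{Kella}, and find real zeros by
convexity. To interpret the factors, they use optional stopping, a time change,
and a second martingale identity followed by a limit. Their argument covers
L\'evy input, which ours does not. For the model of \cite{BBRW}, the proof of
Theorem \ref{thm one} makes it unnecessary to compute the factors before
identifying them. The idea in our proof of Lemma \ref{lem nest}, that a larger
coordinate can reach a new minimum only when a smaller one does, is the idea
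behind the time change in \cite{Kella,KB}.

\heading{Splitting at the maximum.}
D\c{e}bicki, Dieker and Rolski \cite[Proposition 3.1]{DDR} cut the path at the
time when its smallest coordinate is maximal. This is a probabilistic argument,
and it quickly shows that the vector of maxima is an independent sum. The two
terms are then functionals of the path before the maximum and of a path
conditioned to stay nonpositive in one coordinate. To arrive at Theorem
\ref{thm one}, one would still have to identify them with $\tilde V$ and $Y$,
for instance by reversing time and reversing excursions
(cf.\ \cite[Lemma 2.2]{DDR}). In our proof the independence and the two laws
are verified together.

\section{Conclusions and extensions}\label{sec concl}

The work decomposition and the workload transform of \cite{BBRW} both follow
from the identity (\ref{key}), applied to $\mean g((Y+x)^+)$ and to
$e^{-s\cdot x}$ respectively.

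The proof also shows what each assumption is needed for. In Theorem
\ref{thm one}, the ordering ensures that $X_n\geq0$ for $n<N$, and the Poisson
arrivals make the virtual system an $M/G/1$ system again. Suppose only that the
walk has i.i.d.\ integrable steps, with negative mean in every coordinate, and
that the last coordinate of each step is the smallest. Then $\mean N<\infty$
\cite[Section XII.2]{Feller}, and $\mean X_N<0$ by Wald's identity. With
$1/\mean N$ in place of $1-\rho_K$, $X_N$ in place of $U-A\one$, and bounded
$f$, the same proof gives $V\deq\tilde V+Y$, where now $Y\deq(Y+X_N)^+$. This
applies to the waiting times in the renewal model of \cite{BBR}, without the
rationality assumption made there, although it does not give an explicit
transform. We have not examined whether a version of (\ref{key}) for excursion
measures yields an equally short proof in the L\'evy setting of \cite{KB}.

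\end{document}
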